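# A Short Proof of the Goldblatt–Thomason Theorem for Modal Logic with Positive Universal Modality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal{ML}(\mathsf U^+)$ be modal logic with positive occurrences of the universal modality $\mathsf U$. Sano and Virtema proved that an elementary class of Kripke frames is $\mathcal{ML}(\mathsf U^+)$-definable exactly when it is closed under generated subframes and bounded morphic images, and reflects ultrafilter extensions and finitely generated subframes. We give a short proof in which both directions rest on one lemma about saturated models. The proof uses no normal form, no reduction to finitely generated frames and no algebraic duality. It also strengthens the theorem: reflection of finitely generated subframes follows from the other three conditions.

## 1 Introduction

Which first-order properties of a relation can be expressed by modal axioms? For basic modal logic, Goldblatt and Thomason [7] answered this question in terms of generated subframes, bounded morphic images, disjoint unions and ultrafilter extensions. Their argument combines Birkhoff's theorem and duality with the saturated models introduced into modal logic by Fine [4]; see [6] for the history. Van Benthem [1] replaced the algebra by model theory. Goranko and Passy [8] treated the language with the unrestricted universal modality.

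The fragment $\mathcal{ML}(\mathsf U^+)$ lies between these two languages. Sano and Virtema [10] showed that it has the same frame definability as several logics with team semantics, and characterised the elementary classes that it defines [10, Section 5]. That characterisation is the subject of this article.

Their proof, the only one we know of, adapts van Benthem's. It first establishes a normal form. It then reduces to a finitely generated frame $\mathfrak F$ and describes $\mathfrak F$ from each generator by a diagram prefixed with $\Box^n$ for all $n$. The descriptions are realised simultaneously, the submodel generated by the realising points is saturated, and the result is mapped onto the ultrafilter extension of $\mathfrak F$. Surjectivity is proved by following paths from the generators.

The generators are there to obtain a model in which the diagram holds everywhere. Our observation is that no such model has to be prepared. It is enough to take a saturated model in which each formula satisfiable in the natural model on $\mathfrak F$ holds *somewhere*. Its points that satisfy all validities of the natural model automatically form a generated subframe, and this subframe maps onto the ultrafilter extension. The generators, the diagram and the path argument all disappear, and with them the hypothesis on finitely generated subframes. The same lemma gives the reflection of ultrafilter extensions in the other direction of the theorem. The normal form is not needed either.

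Several ingredients are borrowed. The symbols $p_A$ and the map $f$ in Lemma 6 are those of van Benthem's proof [1] (see also [2, Section 3.8]), and that lemma is a variant of Fine's bounded morphism from a saturated model onto a canonical model [4]. Lemmas 4 and 5 are routine arguments from the study of definable classes of models [9], [10, Section 3], and we prove them in full. Our contribution is the use of the subframe just described and the shorter proof that results. We have not found the redundancy of the fourth condition in the literature. It could also be derived with the heavier machinery of complex algebras [5].

Section 2 fixes the definitions, Section 3 proves three lemmas, and Section 4 proves the theorem. Section 5 gives consequences and examples.

## 2 Modal Logic with Positive Universal Modality

### 2.1 Syntax and semantics

The formulas of $\mathcal{ML}$ over a set $\Psi$ of proposition symbols are given by
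$$\varphi ::= p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\Diamond\varphi\mid\Box\varphi\qquad(p\in\Psi).$$
On $\mathcal{ML}$-formulas, $\neg$ and $\leftrightarrow$ are the usual abbreviations. Adding the rule $\varphi::=\mathsf U\varphi$ gives $\mathcal{ML}(\mathsf U^+)$. A *clause* is a formula $\mathsf U\psi_1\vee\dots\vee\mathsf U\psi_n$ with $n\ge1$ and all $\psi_i\in\mathcal{ML}$.

A *frame* is a pair $\mathfrak F=(W,R)$ with $W\neq\emptyset$ and $R\subseteq W^2$. A *$\Psi$-model* $\mathfrak M=(\mathfrak F,V)$ adds a valuation $V:\Psi\to\mathcal P(W)$. Satisfaction $\mathfrak M,w\Vdash\varphi$ is defined as usual, with $\mathsf U\varphi$ true at a point iff $\varphi$ is true at all points. A formula is *valid* in a model if it holds at every point, and *satisfiable* in it if it holds at some point. It is valid in a frame if it is valid in every model on that frame, and valid in a class if it is valid in every member.

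A set of formulas *defines* the class of frames in which all its members are valid. A class of frames or models is *elementary* if it is axiomatised by a set of first-order sentences.

Definability refers to a fixed countably infinite set of proposition symbols. We may nevertheless use larger sets freely, since a formula contains only finitely many symbols and injective renaming does not affect validity in a frame.

### 2.2 Constructions on frames and models

**Definition 1.** Let $\mathfrak F=(W,R)$ and $\mathfrak F'=(W',R')$ be frames.

1. A *generated subframe* of $\mathfrak F$ is the restriction of $\mathfrak F$ to a nonempty set closed under $R$-successors. It is *finitely generated* if that set is the least such set containing some given finite set.
2. A map $f:W\to W'$ is a *bounded morphism* if it satisfies **(Forth)** $wRv$ implies $f(w)R'f(v)$, and **(Back)** $f(w)R'v'$ implies that $f(v)=v'$ for some $v$ with $wRv$. If $f$ is onto, $\mathfrak F'$ is a *bounded morphic image* of $\mathfrak F$.
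3. For $A\subseteq W$, let $m_R(A)$ be the set of points with a successor in $A$. The *ultrafilter extension* $\mathfrak{ue}\,\mathfrak F$ consists of the ultrafilters on $W$, with $uR^{\mathfrak{ue}}u'$ iff $m_R(A)\in u$ for all $A\in u'$.

A class $\mathbb F$ *reflects ultrafilter extensions* if $\mathfrak{ue}\,\mathfrak F\in\mathbb F$ implies $\mathfrak F\in\mathbb F$. It *reflects finitely generated subframes* if it contains each frame all of whose finitely generated subframes it contains.

**Definition 2.** A *surjective bisimulation from* $\mathfrak M$ *to* $\mathfrak M'$ is a relation $Z$ between their points such that

1. related points satisfy the same proposition symbols;
2. if $wZw'$, then each successor of $w$ is related to a successor of $w'$, and each successor of $w'$ to a successor of $w$;
3. every point of $\mathfrak M'$ is in the range of $Z$.

### 2.3 Tools from first-order logic

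A $\Psi$-model is a first-order structure with one binary predicate and a unary predicate for each $p\in\Psi$. Writing out the truth conditions of $\varphi\in\mathcal{ML}(\mathsf U^+)$ gives an equivalent first-order formula $ST_x(\varphi)$, its standard translation.

A structure is *$\omega$-saturated* if it realises every set of formulas in one free variable, over finitely many parameters, that is finitely satisfiable in it. We use two textbook results, both valid for vocabularies of any size:

- the compactness theorem;
- every structure has an $\omega$-saturated elementary extension [3, Section 5.1].

Let $\mathfrak N$ be an $\omega$-saturated model, and let $\Sigma\subseteq\mathcal{ML}$ be nonempty and closed under conjunction. Applying the definition to the translations of $\Sigma$, together with the formula "$x$ is a successor of $s$" in the second case, gives:

**(S1)** If each $\varphi\in\Sigma$ is satisfiable in $\mathfrak N$, then some point satisfies all of $\Sigma$.

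**(S2)** If $\mathfrak N,s\Vdash\Diamond\varphi$ for each $\varphi\in\Sigma$, then some successor of $s$ satisfies all of $\Sigma$.

## 3 Saturated Models and Ultrafilter Extensions

**Definition 3.** Let $\mathfrak M=(W,R,V)$ and $\mathfrak N$ be $\Psi$-models. We say that $\mathfrak N$ *covers* $\mathfrak M$ if every $\mathcal{ML}$-formula satisfiable in $\mathfrak M$ is satisfiable in $\mathfrak N$. We call $\mathfrak M$ *full* if for each $A\subseteq W$ there is a symbol $p_A\in\Psi$ with $V(p_A)=A$.

Every model can be expanded to a full one by adding new symbols.

**Lemma 4.** *Let $Z$ be a surjective bisimulation from $\mathfrak M$ to $\mathfrak M'$ and let $\varphi\in\mathcal{ML}(\mathsf U^+)$. If $wZw'$ and $\mathfrak M,w\Vdash\varphi$, then $\mathfrak M',w'\Vdash\varphi$. In particular, if $\varphi$ is valid in $\mathfrak M$, then it is valid in $\mathfrak M'$.*

*Proof.* Use induction on $\varphi$. Conjunction and disjunction are immediate. Conditions 1, 2 and 3 of Definition 2 handle, respectively, literals, the operators $\Diamond$ and $\Box$, and the operator $\mathsf U$. The last assertion follows from condition 3. ∎

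**Lemma 5.** *Let $\mathbb C$ be an elementary class of $\Psi$-models. If every clause valid in $\mathbb C$ is valid in the $\Psi$-model $\mathfrak M$, then some $\omega$-saturated member of $\mathbb C$ covers $\mathfrak M$.*

*Proof.* Let $T$ axiomatise $\mathbb C$. If $\varphi_1,\dots,\varphi_n\in\mathcal{ML}$ are each satisfiable in $\mathfrak M$, then the clause $\mathsf U\neg\varphi_1\vee\dots\vee\mathsf U\neg\varphi_n$ fails in $\mathfrak M$. Hence it fails in some member of $\mathbb C$, and in that member each $\varphi_i$ is satisfiable. By compactness,
$$T\cup\{\exists x\,ST_x(\varphi)\mid\varphi\in\mathcal{ML}\text{ is satisfiable in }\mathfrak M\}$$
has a model. Take an $\omega$-saturated elementary extension of it. ∎

The next lemma is the core of the proof. We write $\|\varphi\|$ for the set of points of $\mathfrak M$ at which $\varphi$ holds.

**Lemma 6.** *Let $\mathfrak M$ be a full model on $\mathfrak F=(W,R)$, and let $\mathfrak N$ be an $\omega$-saturated model that covers $\mathfrak M$. Let $Y$ be the set of points of $\mathfrak N$ that satisfy every $\mathcal{ML}$-formula valid in $\mathfrak M$. Then $Y$ is the domain of a generated subframe of the frame of $\mathfrak N$, and*
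$$f(s):=\{A\subseteq W\mid\mathfrak N,s\Vdash p_A\}$$
*is a bounded morphism from this subframe onto $\mathfrak{ue}\,\mathfrak F$. Moreover, for all $s\in Y$ and $\varphi\in\mathcal{ML}$,*
$$\mathfrak N,s\Vdash\varphi\iff\|\varphi\|\in f(s).\tag{$*$}$$

*Proof.* If $\varphi$ is valid in $\mathfrak M$, so is $\Box\varphi$. Hence $Y$ is closed under successors. The equivalence $(*)$ holds because $\varphi\leftrightarrow p_{\|\varphi\|}$ is valid in $\mathfrak M$. Applied to $p_A\wedge p_B$ and $\neg p_A$, it shows that $A\cap B\in f(s)$ iff $A,B\in f(s)$, and that $W\setminus A\in f(s)$ iff $A\notin f(s)$. So $f(s)$ is an ultrafilter.

For an ultrafilter $u$ on $W$, put $\Sigma_u:=\{\varphi\in\mathcal{ML}\mid\|\varphi\|\in u\}$. This set is closed under conjunction. A point $t$ satisfying $\Sigma_u$ lies in $Y$, because $W\in u$. It also has $u\subseteq f(t)$, and therefore $f(t)=u$.

**(Onto)** Each member of $\Sigma_u$ is satisfiable in $\mathfrak M$, hence in $\mathfrak N$. By (S1), some point satisfies $\Sigma_u$. In particular, $Y\neq\emptyset$.

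**(Forth)** Let $t$ be a successor of $s\in Y$, and let $A\in f(t)$. Then $\mathfrak N,s\Vdash\Diamond p_A$, so $m_R(A)=\|\Diamond p_A\|\in f(s)$ by $(*)$.

**(Back)** Let $f(s)R^{\mathfrak{ue}}u$. For each $\varphi\in\Sigma_u$ we have $\|\Diamond\varphi\|=m_R(\|\varphi\|)\in f(s)$, so $\mathfrak N,s\Vdash\Diamond\varphi$ by $(*)$. By (S2), some successor of $s$ satisfies $\Sigma_u$. ∎

## 4 Goldblatt–Thomason-style Theorem for $\mathcal{ML}(\mathsf U^+)$

The theorem of Sano and Virtema is the equivalence of (i) and (ii) below.

**Theorem 7.** *For an elementary class $\mathbb F$ of frames, the following are equivalent:*

- (i) *$\mathbb F$ is $\mathcal{ML}(\mathsf U^+)$-definable.*
- (ii) *$\mathbb F$ is closed under generated subframes and bounded morphic images, and reflects ultrafilter extensions and finitely generated subframes.*
- (iii) *$\mathbb F$ is closed under generated subframes and bounded morphic images, and reflects ultrafilter extensions.*
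- (iv) *$\mathbb F$ is definable by a set of clauses.*

*Proof.* The implications (iv)⇒(i) and (ii)⇒(iii) are trivial.

**(iii)⇒(iv).** Suppose that $\mathfrak F$ validates every clause valid in $\mathbb F$. We must show that $\mathfrak F\in\mathbb F$. Take a full $\Psi$-model $\mathfrak M$ on $\mathfrak F$. The $\Psi$-models on frames of $\mathbb F$ form an elementary class, so by Lemma 5 one of them is $\omega$-saturated and covers $\mathfrak M$. By Lemma 6, $\mathfrak{ue}\,\mathfrak F$ is a bounded morphic image of a generated subframe of the frame of this model. Thus $\mathfrak{ue}\,\mathfrak F\in\mathbb F$, and so $\mathfrak F\in\mathbb F$.

**(i)⇒(iii).** Let $\varphi\in\mathcal{ML}(\mathsf U^+)$. Let $\mathfrak F'$ be a generated subframe or a bounded morphic image of $\mathfrak F$, and let $Z$ be the identity on $\mathfrak F'$ or the graph of the morphism, respectively. For any valuation $V'$ on $\mathfrak F'$, put $V(p):=Z^{-1}[V'(p)]$. Then $Z$ is a surjective bisimulation from $(\mathfrak F,V)$ to $(\mathfrak F',V')$. By Lemma 4, if $\varphi$ is valid in $\mathfrak F$, then it is valid in $\mathfrak F'$.

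Now suppose that $\varphi$ is valid in $\mathfrak{ue}\,\mathfrak F$. Expand an arbitrary model on $\mathfrak F$ to a full model $\mathfrak M=(\mathfrak F,V)$, and let $\mathfrak N$ be an $\omega$-saturated elementary extension of $\mathfrak M$. Lemma 6 applies, and $Y$ is the whole domain of $\mathfrak N$. Give $\mathfrak{ue}\,\mathfrak F$ the valuation $p\mapsto\{u\mid V(p)\in u\}$. By $(*)$, (Forth) and (Back), the relation $\{(f(s),s)\mid s\in Y\}$ is a surjective bisimulation from this model to $\mathfrak N$. By Lemma 4, $\varphi$ is valid in $\mathfrak N$, and by elementary equivalence it is valid in $\mathfrak M$. Hence $\varphi$ is valid in $\mathfrak F$.

**(iv)⇒(ii).** Since (iv)⇒(i)⇒(iii), only the reflection of finitely generated subframes remains. If $\mathfrak F\notin\mathbb F$, then some defining clause $\mathsf U\psi_1\vee\dots\vee\mathsf U\psi_n$ fails in a model on $\mathfrak F$. Choose for each $i$ a point $w_i$ satisfying $\neg\psi_i$. By Lemma 4, $w_i$ still satisfies $\neg\psi_i$ in the submodel generated by $w_1,\dots,w_n$. The frame of that submodel is therefore not in $\mathbb F$. ∎

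## 5 Consequences and Examples

The nontrivial half of the original Goldblatt–Thomason theorem follows, again with no reduction to point-generated frames.

**Corollary 8** ([7])**.** *An elementary class $\mathbb F$ that satisfies (iii) and is closed under disjoint unions is $\mathcal{ML}$-definable.*

*Proof.* If $\mathsf U\psi_1\vee\dots\vee\mathsf U\psi_n$ is valid in $\mathbb F$, then so is some $\psi_i$. Otherwise a disjoint union of countermodels for $\psi_1,\dots,\psi_n$, on frames of $\mathbb F$, would refute the clause. Replace each clause in (iv) by such a $\psi_i$. The new formulas are valid in $\mathbb F$ and imply the clauses on every frame, so they define $\mathbb F$. ∎

The companion result for models [9], [10, Section 3] follows from Lemmas 4 and 5 by the usual Hennessy–Milner argument.

**Proposition 9.** *A class $\mathbb C$ of models is $\mathcal{ML}(\mathsf U^+)$-definable iff it is elementary and closed under surjective bisimulations.*

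*Proof.* Necessity follows from the standard translation and Lemma 4. For sufficiency, let $\mathfrak M$ validate the clauses valid in $\mathbb C$. Take $\mathfrak N\in\mathbb C$ from Lemma 5 and an $\omega$-saturated elementary extension $\mathfrak M'$ of $\mathfrak M$. Relate a point of $\mathfrak N$ to a point of $\mathfrak M'$ when they satisfy the same $\mathcal{ML}$-formulas. Condition 1 of Definition 2 is clear. Condition 2 follows from (S2) applied to the theory of the given successor. Condition 3 follows from (S1), since $\mathfrak N$ covers $\mathfrak M'$. Thus $\mathfrak M'\in\mathbb C$, and so $\mathfrak M\in\mathbb C$. ∎

**Example 10.** The implication (iii)⇒(ii) needs the hypothesis that $\mathbb F$ is elementary. The class of finite frames satisfies (iii). It contains every finitely generated subframe of $(\mathbb N,\emptyset)$, but not that frame itself.

**Example 11.** No further condition can be removed from (iii). Each of the following familiar elementary classes fails exactly one of the three.

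1. The frames with $R\ne\emptyset$ are not closed under generated subframes.
2. The irreflexive frames are not closed under bounded morphic images.
3. The class of frames in which every point has a reflexive successor does not reflect ultrafilter extensions. It omits $(\mathbb N,<)$, whereas in $\mathfrak{ue}(\mathbb N,<)$ every nonprincipal ultrafilter is a successor of every point.

## 6 Conclusion

We have derived the characterisation of Sano and Virtema from compactness, the existence of saturated extensions, and the single construction of Lemma 6. Three independent conditions suffice in place of four. By the equivalences established in [10], condition (iii) also characterises the elementary frame classes definable in modal dependence logic, extended modal dependence logic and modal team logic. We have not revisited those equivalences or the results of [10] on finite transitive frames.

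## References

[1] J. van Benthem. Modal frame classes revisited. *Fundamenta Informaticae* 18 (1993), 307–317.

[2] P. Blackburn, M. de Rijke and Y. Venema. *Modal Logic*. Cambridge University Press, 2001.

[3] C. C. Chang and H. J. Keisler. *Model Theory*. Third edition, North-Holland, 1990.

[4] K. Fine. Some connections between elementary and modal logic. In *Proceedings of the Third Scandinavian Logic Symposium*, North-Holland, 1975, 15–31.

[5] R. Goldblatt. Varieties of complex algebras. *Annals of Pure and Applied Logic* 44 (1989), 173–242.

[6] R. Goldblatt. Fine's theorem on first-order complete modal logics. arXiv:1604.02196.

[7] R. Goldblatt and S. K. Thomason. Axiomatic classes in propositional modal logic. In *Algebra and Logic*, Lecture Notes in Mathematics 450, Springer, 1975, 163–173.

[8] V. Goranko and S. Passy. Using the universal modality: gains and questions. *Journal of Logic and Computation* 2 (1992), 5–30.

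[9] M. de Rijke and H. Sturm. Global definability in basic modal logic. In H. Wansing (ed.), *Essays on Non-classical Logic*, World Scientific, 2001, 111–135.

[10] K. Sano and J. Virtema. Characterising modal definability of team-based logics via the universal modality. arXiv:1502.07884.
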